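\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The Area of a Convex Surface]{The Area of a Convex Surface with Given Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Riemannian 2-sphere with non-negative curvature and diameter $d$ has area less than $2.02\,d^2$. This improves the bound $\frac{8}{\pi}d^2\approx 2.546\,d^2$ of Calabi and Cao. The sharp bound $\frac{\pi}{2}d^2\approx1.571\,d^2$ conjectured by Alexandrov is not proven here.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the largest possible area $A$ of a closed convex surface with intrinsic diameter $d$. We work with a smooth Riemannian 2-sphere $M$ of Gaussian curvature $K\geq0$, since the general case follows by approximation. In \cite{alexandrov}, A. D. Alexandrov conjectured that
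$$A\leq\frac{\pi}{2}d^2.$$
The round sphere only has area $\frac4\pi d^2$. The conjectured extremal surface is singular, and consists of two flat round disks glued along their boundaries. The conjecture has been verified for several special families, such as surfaces of revolution. We refer to the article of P. Freitas and D. Krej\v{c}i\v{r}\'ik \cite{freitas} for these results and for the history of the problem.
\par
For general metrics, Bishop's volume comparison theorem gives $A\leq\pi d^2$. This was slightly improved by T. Sakai \cite{sakai}. In 1992, E. Calabi and J. Cao \cite{calabi_cao} obtained $A\leq\frac8\pi d^2$ by combining two estimates for the first eigenvalue of the Laplacian, namely the inequality $\lambda_1A\leq8\pi$ of J. Hersch \cite{hersch} and the inequality $\lambda_1\geq\pi^2/d^2$ of J. Q. Zhong and H. C. Yang \cite{zhong_yang}. Explicit bounds by geometric methods were later given by T. Shioya \cite{shioya}. To our knowledge, $8/\pi$ has remained the best constant available for all metrics.
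\par
Our approach comes from the quantitative study of geodesics. By a lemma of M. Berger, the minimizing geodesics between two points at distance $d$ divide a sphere into convex regions. Such regions were used to find short closed geodesics by C. Croke \cite{croke}, by M. Maeda \cite{maeda}, by Y. Liokumovich, A. Nabutovsky and R. Rotman \cite{lnr}, and, in the case $K\geq0$, by I. Adelstein and F. Vargas Pallete \cite{adelstein}. We follow the form of the argument that I. Beach \cite{beach} used for orthogonal geodesic chords. There, each region is swept out monotonically by short curves, and a region that obstructs the construction yields the desired conclusion by itself. In this article we run such a dichotomy with area in place of length, and obtain the following.

\begin{theorem}
\label{theorem:main}
Let $M$ be a Riemannian $2$-sphere with non-negative curvature, diameter $d$, and area $A$. Then $A<2.02\,d^2$.
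\end{theorem}
\noindent
We record two consequences.
\begin{corollary}
\label{cor:bodies}
The boundary of a convex body in $\mathbb{R}^3$ with intrinsic diameter $d$ has area at most $2.02\,d^2$.
\end{corollary}
\begin{corollary}
\label{cor:geodesic}
A Riemannian $2$-sphere with non-negative curvature and area $A$ admits a simple closed geodesic whose length $L$ satisfies $A<0.505\,L^2$.
\end{corollary}
The constant in Corollary \ref{cor:geodesic} that follows from \cite{calabi_cao} is $2/\pi\approx0.637$. Under a curvature pinching assumption, the sharp constant $1/\pi$ was obtained by A. Abbondandolo, B. Bramham, U. Hryniewicz and P. Salom\~ao \cite{abhs}.
\par
Theorem \ref{theorem:main} closes a little more than half of the gap between the constants $8/\pi$ and $\pi/2$. It does not settle Alexandrov's conjecture, and the two main estimates below cannot by themselves give a constant smaller than $2$.
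\par
We now outline the proof. We call a minimizing geodesic a segment, and we write $|xy|$ for the distance between $x$ and $y$. Fix points $p,q\in M$ with $|pq|=d$.
\begin{definition}
\label{def:digon}
A convex digon is a closed disk $D\subset M$ bounded by two distinct segments from $p$ to $q$, called its sides, whose interior angles $\alpha$ at $p$ and $\beta$ at $q$ are both at most $\pi$. Its depth is $h=\max_{x\in D}\dist(x,\partial D)$.
\end{definition}
\begin{definition}
\label{def:decomposition}
A Berger decomposition of $M$ is a finite collection of convex digons that cover $M$ and have disjoint interiors.
\end{definition}
\noindent
By the Gauss--Bonnet theorem, the total curvature of a convex digon is $\alpha+\beta$. We would like to show that the area of each digon is at most a fixed multiple of its total curvature, since these curvatures add up to $4\pi$.
\par
We first sweep out $D$ by the curves at constant distance from $\partial D$. These curves shorten at a definite rate because of the two corners. As a result, $D$ has no more area than a doubled Euclidean trapezoid of height $h$. This gives the estimate we want unless $D$ is deep. If $D$ is deep, we use the fact that all of $M$ lies within distance $d$ of its deepest point. This leaves little room outside $D$, and we can bound the area of $M$ using this one digon. Estimating area through parallel curves goes back to F. Fiala \cite{fiala} and P. Hartman \cite{hartman}, and the Jacobian comparison we use is a variant of that of E. Heintze and H. Karcher \cite{heintze_karcher}.
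\par
When all of the digons are narrow, the first estimate alone gives a better bound.
\begin{theorem}
\label{theorem:narrow}
Let $M$ be as in Theorem \ref{theorem:main}. Suppose $M$ has a Berger decomposition in which every digon has total curvature at most $k<2\pi$. Then
$$A\leq\frac{\tan(k/4)}{k/4}\cdot\frac{\pi}{2}d^2.$$
\end{theorem}
\noindent
Note that the right-hand side tends to Alexandrov's bound as $k\to0$.
\par
The rest of the article is arranged as follows. In Section \ref{sec:prelim}, we produce a Berger decomposition (Lemma \ref{lemma:berger}) and estimate the area covered by a family of segments (Lemma \ref{lemma:jacobi}). In Section \ref{sec:inside}, we bound the area of a convex digon (Lemma \ref{lemma:inside}) and prove Theorem \ref{theorem:narrow}. In Section \ref{sec:outside}, we bound the area of its complement (Lemma \ref{lemma:outside}). In Section \ref{sec:proof}, we combine these estimates into a dichotomy (Lemma \ref{lemma:main}) and deduce Theorem \ref{theorem:main} and its corollaries.

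\section{Results}

Throughout, $M$ is a smooth Riemannian 2-sphere with $K\geq0$, scaled so that $d=|pq|=1$.

\subsection{Berger Decompositions and Comparison Geometry}
\label{sec:prelim}

We will make repeated use of the hinge version of Toponogov's theorem.
\begin{theorem}[see Theorem 2.2 of \cite{cheeger_ebin}]
\label{theorem:hinge}
Suppose a segment from $x$ to $y$ and a segment from $x$ to $z$ meet at $x$ at an angle $\phi\in[0,\pi]$. Then
$$|yz|^2\leq|xy|^2+|xz|^2-2|xy||xz|\cos\phi.$$
\end{theorem}

\begin{lemma}
\label{lemma:berger}
$M$ admits a Berger decomposition. The angles of the digons in any such decomposition satisfy $\sum_i(\alpha_i+\beta_i)=4\pi$.
\end{lemma}
\begin{proof}
Let $U\subset T_pM$ be the compact set of initial unit vectors of segments from $p$ to $q$. Berger's lemma (see Lemma 4.1 in Chapter 13 of \cite{docarmo}) states that for each $v\in T_pM$ there is some $u\in U$ with $\langle u,v\rangle\geq0$. Hence the origin lies in the convex hull of $U$, and so it lies in the convex hull of two or three elements of $U$. The corresponding segments divide a neighbourhood of $p$ into sectors of angle at most $\pi$. Choose two or three segments in the same way at $q$, and take all of the chosen segments together. Distinct segments from $p$ to $q$ meet only at their endpoints. They therefore divide $M$ into disks, each bounded by two consecutive segments and with both angles at most $\pi$. The last claim holds because the angles at $p$ add up to $2\pi$, as do the angles at $q$.
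\end{proof}

The next lemma estimates the area covered by segments that leave a geodesic and minimize distance up to a weight $\ell$. When $\ell$ is constant, these segments are normal to the geodesic.

\begin{lemma}
\label{lemma:jacobi}
Let $e:I\to M$ be a unit speed geodesic defined on an open interval, with a unit normal field $n$. Let $\ell:I\to\mathbb{R}$ be smooth with $|\ell'|<1$ and $\ell''\geq0$, and let $T:I\to[0,\infty)$ be continuous. Let $X$ be the set of points $x\in M$ for which there are $s\in I$ and a segment $\sigma$ from $e(s)$ to $x$ with the following properties.
\begin{enumerate}
\item $0<|e(s)x|\leq T(s)$ and $\langle\sigma'(0),n\rangle\geq0$.
\item The function $u\mapsto\ell(u)+|e(u)x|$ has a local minimum at $s$.
\end{enumerate}
Then $X$ is contained in a set of area at most
$$\int_I\int_0^{T(s)}\left(\sqrt{1-\ell'(s)^2}+\frac{t\,\ell''(s)}{\sqrt{1-\ell'(s)^2}}\right)dt\,ds.$$
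Moreover, each such $\sigma$ satisfies $\langle\sigma'(0),e'(s)\rangle=\ell'(s)$.
\end{lemma}
\begin{proof}
The last claim is the first variation formula. Define $\omega(s)\in(-\pi/2,\pi/2)$ by $\sin\omega=\ell'$, and let $\sigma_s$ be the geodesic that starts at $e(s)$ with velocity $(\sin\omega)e'+(\cos\omega)n$. Every $x\in X$ is then of the form $\sigma_s(t)$, where $t=|e(s)x|$. The Jacobian of the map $(s,t)\mapsto\sigma_s(t)$ is $|J|$, where $J$ is the normal component of the variation field. It satisfies
$$J''+KJ=0,\qquad J(0)=\cos\omega,\qquad J'(0)=\omega'=\frac{\ell''}{\cos\omega}.$$
\par
Fix $x=\sigma_s(t)\in X$. By (2) and the second variation formula,
$$Q(V)=\int_0^t\left(V'^2-KV^2\right)+\frac{J'(0)}{J(0)}V(0)^2\geq0$$
for every piecewise smooth function $V$ with $V(t)=0$. Suppose $J(t_0)=0$ for some $t_0<t$. Let $V$ equal $J$ on $[0,t_0]$ and vanish afterwards. Integrating by parts gives $Q(V)=0$, so $V$ minimizes $Q$ and must be smooth. This is impossible because $J'(t_0)\neq0$. Therefore $J\geq0$ on $[0,t]$. Since $K\geq0$, the function $J$ is concave there, and $0\leq J(t)\leq J(0)+tJ'(0)$. The claimed bound now follows from the area formula.
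\end{proof}

\subsection{The Area Inside a Digon}
\label{sec:inside}

Fix a convex digon $D$ with angles $\alpha,\beta$ and depth $h$. We parameterize each side by arclength $s\in[0,1]$ starting at $p$, and we set
$$c=\cot\frac\alpha2+\cot\frac\beta2,\qquad \theta=\frac{2\pi-\alpha-\beta}{4}\in\left[0,\frac\pi2\right).$$
The cotangent is convex on $(0,\pi/2]$, so
\begin{equation}
\label{eqn:c}
c\geq2\cot\frac{\alpha+\beta}{4}=2\tan\theta.
\end{equation}

\begin{lemma}
\label{lemma:corner}
Every $x\in D$ satisfies $\dist(x,\partial D)\leq|px|\sin\frac\alpha2$ and $\dist(x,\partial D)\leq|qx|\sin\frac\beta2$.
\end{lemma}
\begin{proof}
We may assume that $x$ is an interior point. Suppose a segment from $p$ to $x$ meets a side at a point $w\neq p$. This segment continues past $w$, so the segment from $p$ to $w$ is unique and runs along that side. As $|px|\leq1$, this forces $x$ to lie on the side, which is a contradiction. Thus the segment lies in $D$, and it makes an angle $\phi\leq\alpha/2\leq\pi/2$ with one of the sides. Consider the point of that side at distance $|px|\cos\phi\leq1$ from $p$. By Theorem \ref{theorem:hinge}, its distance to $x$ is at most $|px|\sin\phi$. The same argument applies at $q$.
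\end{proof}

\begin{lemma}
\label{lemma:inside}
We have $ch\leq1$ and $\area(D)\leq2h-ch^2$.
\end{lemma}
\begin{proof}
Let $x$ be an interior point of $D$. Let $e(s)$ be a nearest point of $\partial D$, where $e$ is one of the sides, and put $t=|e(s)x|$. We claim that
\begin{equation}
\label{eqn:trapezoid}
t\cot\frac\alpha2\leq s\leq1-t\cot\frac\beta2.
\end{equation}
If $0<s<1$, a segment from $e(s)$ to $x$ is normal to $e$. Theorem \ref{theorem:hinge} then gives $|px|^2\leq s^2+t^2$. By Lemma \ref{lemma:corner}, $t^2\leq(s^2+t^2)\sin^2(\alpha/2)$, which is the first inequality. The second is proven in the same way at $q$. If $s=0$, then $|px|=t$, and Lemma \ref{lemma:corner} forces $\alpha=\pi$. In that case $\partial D$ is smooth at $p$, the segment is again normal to $e$, and the same proof applies. The case $s=1$ is symmetric.
\par
Applying \eqref{eqn:trapezoid} to a deepest point gives $ch\leq1$. The points of $D$ with $s=0$ or $s=1$ lie on finitely many geodesics and contribute no area. For the remaining points, apply Lemma \ref{lemma:jacobi} to each side with $\ell=0$ and with the inward normal. By \eqref{eqn:trapezoid}, for each $t\leq h$ the parameter $s$ is confined to an interval of length $1-ct$. Hence
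$$\area(D)\leq2\int_0^h(1-ct)\,dt=2h-ch^2.\qedhere$$
\end{proof}

If $\theta>0$, then maximizing over $h$ and using \eqref{eqn:c} gives
\begin{equation}
\label{eqn:narrow}
\area(D)\leq\frac1c\leq\frac12\tan\frac{\alpha+\beta}{4}.
\end{equation}
This is enough to prove Theorem \ref{theorem:narrow}.

\begin{proof}
The function $(\tan x)/x$ is increasing on $(0,\pi/2)$. By \eqref{eqn:narrow}, each digon of the decomposition therefore has area at most
$$\frac{\tan(k/4)}{k/4}\cdot\frac{\alpha_i+\beta_i}{8}.$$
Now sum over the digons and use Lemma \ref{lemma:berger}.
\end{proof}

\subsection{The Area Outside a Digon}
\label{sec:outside}

Let $z\in D$ be a point with $\dist(z,\partial D)=h$. A segment from $z$ to a point outside $D$ uses up at least $h$ of its length before it leaves $D$, and it uses more if it leaves near a corner. To make this precise, set
$$s_p=h\cot\frac\alpha2,\qquad s_q=h\cot\frac\beta2,$$
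so that $s_p+s_q=ch\leq1$. Define $\ell:[0,1]\to\mathbb{R}$ by
$$\ell(s)=\begin{cases}
\sqrt{h^2+(s_p-s)^2}, & 0\leq s\leq s_p,\\
h, & s_p\leq s\leq1-s_q,\\
\sqrt{h^2+(s-1+s_q)^2}, & 1-s_q\leq s\leq1.
\end{cases}$$
This is the distance from a point on the base of the Euclidean trapezoid in \eqref{eqn:trapezoid} to its top edge. The function $\ell$ is $C^1$ and convex, with $|\ell'|<1$. Its endpoint data are
\begin{equation}
\label{eqn:ends}
\ell(0)=\frac{h}{\sin(\alpha/2)},\quad \ell'(0)=-\cos\frac\alpha2,\quad
\ell(1)=\frac{h}{\sin(\beta/2)},\quad \ell'(1)=\cos\frac\beta2.
\end{equation}

\begin{lemma}
\label{lemma:exit}
For either side $e$ of $D$ and every $s\in[0,1]$, we have $\ell(s)\leq|z\,e(s)|$. In particular, $\ell\leq1$.
\end{lemma}
\begin{proof}
Let $r=|z\,e(s)|$. Since $r\geq h$, there is nothing to prove when $s_p\leq s\leq1-s_q$. By symmetry we may assume $s<s_p$, and we must show that
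\begin{equation}
\label{eqn:goal}
\sqrt{r^2-h^2}\geq s_p-s.
\end{equation}
Lemma \ref{lemma:corner} gives $|pz|^2\geq h^2+s_p^2$, which settles the case $s=0$. For $s>0$, choose a segment from $e(s)$ to $z$. Let $\psi$ be its angle with $e'(s)$, and put $b=r\cos\psi$.
\par
Suppose first that $b>1-s$. By Theorem \ref{theorem:hinge},
$$h^2\leq|zq|^2\leq r^2+(1-s)^2-2b(1-s)\leq r^2-(1-s)^2.$$
Since $s_p\leq1$, this implies \eqref{eqn:goal}.
\par
Suppose instead that $b\leq1-s$. We claim that $b\leq\sqrt{r^2-h^2}$. This is clear if $b\leq0$. Otherwise, Theorem \ref{theorem:hinge} gives $h^2\leq|z\,e(s+b)|^2\leq r^2-b^2$, as claimed. Applying Theorem \ref{theorem:hinge} once more, this time in the direction of $p$, we obtain
$$h^2+s_p^2\leq|pz|^2\leq r^2+s^2+2sb\leq h^2+\left(s+\sqrt{r^2-h^2}\right)^2.$$
This again implies \eqref{eqn:goal}.
\end{proof}

\begin{lemma}
\label{lemma:outside}
We have
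$$\area(M\setminus D)\leq2(1-ch)(1-h)+2\theta-ch^2.$$
Consequently, $A\leq2+2\theta-2ch$.
\end{lemma}
\begin{proof}
For $w\in\partial D$, put $\lambda(w)=\ell(|pw|)$. Note that $|\lambda(w)-\lambda(w')|\leq|ww'|$. Fix $x\in M\setminus D$, and choose $w\in\partial D$ that minimizes $\lambda(w)+|wx|$. A segment from $z$ to $x$ crosses $\partial D$ at some point $w_0$, so Lemma \ref{lemma:exit} gives
\begin{equation}
\label{eqn:budget}
\lambda(w)+|wx|\leq\lambda(w_0)+|w_0x|\leq|zw_0|+|w_0x|=|zx|\leq1.
\end{equation}
Let $\sigma$ be a segment from $w$ to $x$. Since $\lambda$ is 1-Lipschitz, the last point of $\sigma$ on $\partial D$ is also a minimizer. We can therefore assume that $\sigma$ meets $D$ only at $w$.
\par
We first discard a set of area zero. Suppose $w=p$. By \eqref{eqn:ends} and the first variation formula, $\sigma$ makes an angle of at least $\pi-\alpha/2$ with each side of $D$. Only one direction pointing out of $D$ has this property, namely the bisector of the exterior angle. Thus all such points $x$ lie on a single geodesic, and the same holds when $w=q$. Suppose next that $w$ is an interior point of a side with parameter $s_p$ or $1-s_q$. Then $\ell'=0$ at $w$, so $\sigma$ is normal to that side. These points $x$ also lie on finitely many geodesics.
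\par
For every other $x$, the parameter of $w$ lies in one of the intervals $(0,s_p)$, $(s_p,1-s_q)$ and $(1-s_q,1)$, some of which may be empty. On each of these intervals $\ell$ is smooth. We apply Lemma \ref{lemma:jacobi} on each interval and each side, using the outward normal. By \eqref{eqn:budget}, we can take $T=1-\ell$.
\par
The middle interval contributes at most $(1-ch)(1-h)$ on each side. On $(0,s_p)$ we have $\sqrt{1-\ell'^2}=h/\ell$ and $\ell''=h^2/\ell^3$. This interval therefore contributes at most
\begin{align*}
\int_0^{s_p}\int_0^{1-\ell}\frac{h}{\ell^2}(\ell+t)\,dt\,ds
&=\frac12\int_0^{s_p}\left(\frac{h}{h^2+(s_p-s)^2}-h\right)ds\\
&=\frac12\arctan\frac{s_p}{h}-\frac{hs_p}{2}
=\frac{\pi-\alpha}{4}-\frac{hs_p}{2}.
\end{align*}
Likewise, $(1-s_q,1)$ contributes at most $(\pi-\beta)/4-hs_q/2$. Adding these three terms over both sides proves the first claim. Together with Lemma \ref{lemma:inside}, it gives
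$$A\leq(2h-ch^2)+2(1-ch)(1-h)+2\theta-ch^2=2+2\theta-2ch.\qedhere$$
\end{proof}

\subsection{Combining the Estimates}
\label{sec:proof}

Lemma \ref{lemma:inside} is effective for shallow digons, and Lemma \ref{lemma:outside} is effective for deep ones. Our main lemma shows that one of them always suffices.

\begin{lemma}
\label{lemma:main}
Let $D\subset M$ be a convex digon with angles $\alpha$ and $\beta$. Then at least one of the following holds.
\begin{enumerate}
\item $A<2.02$.
\item $\displaystyle\area(D)<2.02\cdot\frac{\alpha+\beta}{4\pi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $A\geq2.02$. By Lemma \ref{lemma:outside},
\begin{equation}
\label{eqn:shallow}
0\leq ch\leq\theta-0.01.
\end{equation}
In particular, $\theta>0$.
\par
Suppose first that $\theta\geq\pi/4$, which means that $\alpha+\beta\leq\pi$. Since $\tan x\leq4x/\pi$ on $[0,\pi/4]$, inequality \eqref{eqn:narrow} gives $\area(D)\leq(\alpha+\beta)/(2\pi)$. Thus (2) holds.
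\par
Now suppose that $\theta<\pi/4$. The function $y(2-y)$ is increasing on $[0,1]$. By Lemma \ref{lemma:inside}, \eqref{eqn:c} and \eqref{eqn:shallow},
$$\area(D)\leq\frac{ch(2-ch)}{c}\leq\frac{(\theta-0.01)(2.01-\theta)}{2\tan\theta}<\frac{2.02\,\theta-\theta^2-0.02}{2\tan\theta}.$$
Put $x=2\theta/\pi\in(0,1/2)$, so that $(\alpha+\beta)/(4\pi)=(1-x)/2$. It is enough to prove that
$$2.02\,\theta-\theta^2-0.02\leq2.02\,(1-x)\tan\theta.$$
Since $\tan\theta\geq\theta+\theta^3/3$, this will follow once we show that
$$E=\theta^2\left(\frac{4.04}{\pi}-1-\frac{1.01\pi}{3}\,x(1-x)\right)$$
is at most $0.02$. We have $x(1-x)=\frac14-(\frac12-x)^2$, as well as the numerical bounds
$$\frac{\pi^2}{4}<2.47,\qquad \frac{4.04}{\pi}-1-\frac{1.01\pi}{12}<0.022,\qquad\frac{1.01\pi}{3}<1.06.$$
Therefore
$$E\leq2.47\left(0.022\,x^2+1.06\,x^2\left(\tfrac12-x\right)^2\right).$$
If $x\leq0.38$, we use $x(\frac12-x)\leq\frac1{16}$ to obtain
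$$E\leq2.47\,(0.0032+0.0042)<0.02.$$
If $0.38\leq x\leq\frac12$, we use $x(\frac12-x)\leq0.0456$ to obtain
$$E\leq2.47\,(0.0055+0.0023)<0.02.$$
Hence (2) holds in this case as well.
\end{proof}

We can now prove Theorem \ref{theorem:main}.

\begin{proof}
By Lemma \ref{lemma:berger}, $M$ has a Berger decomposition $D_1,\dots,D_m$. Apply Lemma \ref{lemma:main} to each digon. If the first case ever occurs, we are done. Otherwise the second case holds for every digon, and
$$A=\sum_{i=1}^m\area(D_i)<\frac{2.02}{4\pi}\sum_{i=1}^m(\alpha_i+\beta_i)=2.02.$$
Rescaling gives the result for arbitrary $d$.
\end{proof}

\noindent
Note that Lemmas \ref{lemma:inside} and \ref{lemma:outside} do not rule out two digons with $\alpha=\beta=\pi$, depth $1/2$ and area $1$. This is why they cannot give a constant below $2$.
\par
It remains to prove Corollaries \ref{cor:bodies} and \ref{cor:geodesic}.

\begin{proof}
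Let $C\subset\mathbb{R}^3$ be a convex body containing the origin in its interior, and let $d$ be the intrinsic diameter of $\partial C$. Given $\epsilon\in(0,1)$, choose a convex body $C'$ with smooth boundary such that $(1-\epsilon)C\subset C'\subset C$. The nearest point projection maps $\partial C$ onto $\partial C'$ without increasing lengths, so $\partial C'$ has intrinsic diameter at most $d$. Surface area is monotone under inclusion of convex bodies. Theorem \ref{theorem:main} thus gives
$$(1-\epsilon)^2\area(\partial C)\leq\area(\partial C')<2.02\,d^2.$$
Letting $\epsilon\to0$ proves Corollary \ref{cor:bodies}.
\par
For Corollary \ref{cor:geodesic}, we use the fact that a 2-sphere with non-negative curvature and diameter $d$ has a simple closed geodesic of length $L\geq2d$ (see \cite{calabi_cao}). Indeed, the second Lyusternik--Schnirelmann min-max value is the length of a simple closed geodesic \cite{grayson}, and each family used to define it contains a closed curve through any two given points. Hence $A<2.02\,d^2\leq0.505\,L^2$.
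\end{proof}

\end{document}
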